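\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\lin}{lin}

\begin{document}

\begin{center}
{\Large\bf Covering Small Balls with Convex Sets\\[3mm] in Spherical Space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{quote}
{\bf Abstract.} In every dimension, spherically convex bodies that cover a spherical ball of radius $R\le\pi/8$ have total inradius at least $R$. We determine all cases of equality. For every $R<\pi/2$, the total inradius exceeds $0.82\,R$, and in a fixed dimension it is at least $R-o(1)$ as the largest inradius tends to zero.
\end{quote}

\vspace{5mm}

{\bf 1. Introduction}

We work on the unit sphere $\Sp^n\subset\R^{n+1}$, $n\ge2$, with its spherical distance $d$. By a {\em spherically convex body} we mean the trace on $\Sp^n$ of a closed convex cone that has interior points and is not the whole space. Its {\em inradius} $r(K)$ is the greatest radius of a spherical ball inside $K$. For convex sets without interior points we put $r(K)=0$. Throughout, $B$ is a closed spherical ball with center $e$ and radius $R$.

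Our main result is the following.

\vspace{3mm}

{\bf Theorem 1.} {\em Let $R\le\pi/8$, and let $B$ be covered by spherically convex bodies $K_1,\dots,K_m$. Then
$$ \sum_{i=1}^m r(K_i\cap B)\ge R. $$
Equality holds precisely when those sets $K_i\cap B$ that have interior points are the intersections of $B$ with non-overlapping lunes having a common ridge orthogonal to $e$.}

\vspace{3mm}

Here a {\em lune} is the trace on $\Sp^n$ of a set $C+P^\perp$, where $P$ is a two-dimensional linear subspace and $C\subset P$ is a closed convex cone of angle $2\alpha\in(0,\pi]$. Its {\em ridge} is $P^\perp$, and its inradius is $\alpha$.

The question goes back to Bang's plank theorem \cite{Ba51} and to its extension by Kadets \cite{Ka05}, who showed that the inradius is subadditive for coverings by convex bodies in Euclidean and Hilbert spaces. Bezdek and Schneider \cite{BS10} proved the spherical inequality $\sum r(K_i)\ge R$ for $R\ge\pi/2$ by comparing volumes. The assertion that it holds for all $R$ is known as the Bezdek--Schneider conjecture; see \cite[Problem 6.2]{AK12} and the final sections of \cite{JP17} and \cite{Po21}. Akopyan and Karasev \cite{AK12} pointed out that small radii seem to call for a different method, and they showed that the hyperbolic analogue is false. Jiang and Polyanskii \cite{JP17} deduced from their solution of Fejes T\'oth's zone conjecture that zones covering $B$ have total width at least $2R$. This settles the conjecture for coverings by lunes. For general convex bodies, as far as we know, no radius below $\pi/2$ had been settled.

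We do not prove the conjecture for $\pi/8<R<\pi/2$. In that range we obtain it up to a factor independent of the dimension, and asymptotically for coverings by thin bodies.

\vspace{3mm}

{\bf Theorem 2.} {\em Let $R<\pi/2$, let $B$ be covered by spherically convex bodies $K_1,\dots,K_m$, and put $r_i=r(K_i\cap B)$. Then
\begin{equation}\label{sin}
\sum_{i=1}^m\sin\frac{2r_i}{3}\ge\sin\frac{2R}{3},\qquad\mbox{and hence}\qquad \sum_{i=1}^m r_i\ge\frac{3\sqrt3}{2\pi}\,R>0.82\,R .
\end{equation}
Moreover, with a constant $C$ depending only on $n$ and $R$,}
\begin{equation}\label{asy}
\sum_{i=1}^m r_i\ge R-C\Big(\sum_{i=1}^m r_i^2\Big)^{1/(n+1)}.
\end{equation}

\vspace{3mm}

As in the proofs of Bang and Kadets, we find an uncovered point by solving an extremal problem. Like Kadets, we use of each body only the points where it touches its inball; compare also Balitskiy's interpretation \cite{Bal21} of that proof in terms of Voronoi diagrams. The Euclidean arguments add vectors, which we cannot do on the sphere. We add functions instead, one for each body.

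We treat two cases simultaneously:
$$ {\rm (A)}\quad \omega=0,\ \ R\le\pi/8;\qquad\qquad {\rm (B)}\quad \omega=2/3,\ \ R<\pi/2. $$
Put $\cs t=\cos\omega t$ and $\sn t=(\sin\omega t)/\omega$, with $\sn t=t$ if $\omega=0$. Thus $\cs^2t+\omega^2\sn^2t=1$. Geodesics have unit speed, and for a function on $\Sp^n$, primes denote derivatives along a geodesic.

\vspace{3mm}

{\bf Theorem 3.} {\em Assume {\rm (A)} or {\rm (B)}, and let $K\subset B$ be a spherically convex body of inradius $r$. There is a continuous function $\varphi:\Sp^n\to\R$ such that for every $x\in B$ there exists a function $g\le\varphi$, smooth near $x$ and satisfying $g(x)=\varphi(x)$, with the following properties.

{\rm (i)} Along every geodesic through $x$ we have, at $x$,
$$ g'^2+\omega^2g^2\le\sn^2r\qquad\mbox{and}\qquad g''+\omega^2g\ge0. $$

{\rm (ii)} If $x\in K$, then some geodesic $\gamma$ with $\gamma(0)=x$ satisfies}
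$$ \varphi(\gamma(t))\ge g(x)+(g\circ\gamma)'(0)\,t+\big(1-\omega^2g(x)\big)\frac{t^2}{2}+o(t^2)\qquad(t\downarrow0). $$

\vspace{3mm}

We show how this yields the inequality of Theorem 1 and the estimate (\ref{sin}). We replace $K_i$ by $K_i\cap B$ and discard the sets without interior points. The remaining sets still cover $B$, since their union is closed and dense in $B$. This reduction stays in force from now on, and $r_i=r(K_i)$. Both assertions say that $\sum\sn r_i\ge\sn R$. Suppose instead that $\sum\sn r_i<\kappa\sn R$ for some $\kappa\in(0,1)$.

Let $\varphi_i$ belong to $K_i$ according to Theorem 3, and let $\theta=d(\cdot,e)$. Put
$$ F(t)=\kappa\int_0^t\sn s\,{\rm d}s+\mu\cs t, $$
where $\mu$ is the smallest number for which $\sum\varphi_i\le F\circ\theta$ on $B$. Equality holds at some $x\in B$. Let $g_i$ be the minorant of $\varphi_i$ at this point. We note that
$$ F''=\kappa-\omega^2F\qquad\mbox{and}\qquad F'(t)\cs t=F''(t)\sn t. $$

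Suppose that $x\in\partial B$, and let $\nu$ be the outer unit normal there. Then $\sum\partial_\nu g_i(x)\ge F'(R)$. By (i) and the Cauchy--Schwarz inequality,
$$ \kappa\sn R=F'(R)\cs R+\omega^2F(R)\sn R\le\sum\big(\partial_\nu g_i(x)\cs R+\omega^2g_i(x)\sn R\big)\le\sum\sn r_i, $$
a contradiction.

Thus $x$ is an interior point of $B$, and the gradient of $\sum g_i-F\circ\theta$ vanishes at $x$. By (i) we have $\omega^2F(\theta(x))\le\omega\sum\sn r_i<\kappa$, so $F''(\theta(x))>0$. The Hessian of $F\circ\theta$ at $x$ has the eigenvalues $F''(\theta)$ and $F'(\theta)\cot\theta\le F''(\theta)$ (they coincide if $x=e$). Now choose $j$ with $x\in K_j$, and take the geodesic $\gamma$ given by (ii) for $K_j$. Using (i) for the other bodies, and $\sum g_i(x)=F(\theta(x))$, we get
$$ \Big(\sum\varphi_i-F\circ\theta\Big)(\gamma(t))\ge(1-\kappa)\frac{t^2}{2}+o(t^2)>0 $$
for small $t>0$. This contradicts the choice of $\mu$.

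The second inequality in (\ref{sin}) follows from the first, since $(\sin t)/t$ decreases on $(0,\pi/3]$. It remains to prove Theorem 3, the equality case of Theorem 1, and the estimate (\ref{asy}).

\vspace{5mm}

{\bf 2. Proof of Theorem 3}

Let $c$ be the center of an inball of $K$. There is a set $W$ of at most $n+1$ unit vectors orthogonal to $c$ such that
\begin{equation}\label{W}
0\in{\rm conv}\,W\qquad\mbox{and}\qquad \ip{x}{w}\le\ip{x}{c}\tan r\quad\mbox{for } x\in K,\ w\in W.
\end{equation}
Indeed, consider the compact set of unit vectors $w\perp c$ for which $c\cos r+w\sin r\in\partial K$. If $0$ were not in its convex hull, some direction orthogonal to $c$ would have negative scalar product with all these vectors. A small displacement in that direction would move the inball into the interior of $K$, which is impossible. Carath\'eodory's theorem now provides $W$. The inequalities hold since a supporting hyperplane of $K$ at a contact point is tangent to the inball. We put
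$$ h(x)=\max_{w\in W}\ip{x}{w}\ge0. $$

The function $\varphi$ will be of the form
\begin{equation}\label{phi}
\varphi(x)=k\,G\big(L(\ip{x}{c},h(x))\big),\qquad k=\sn r,
\end{equation}
with an increasing function $G$ and a sublinear function $L$, which we now define.

Let
$$ G(z)=\sn(\pi/4+\arcsin z),\qquad -1\le z\le1. $$
This function is increasing, and it is smooth on $(-1,1)$. In case (B) we have $G(z)=\frac32\cos(\frac23\arccos z)$, which is smooth at $z=1$ as well. With $U=\pi/4+\arcsin z$, differentiation gives $G'(z)=\cs U/\sqrt{1-z^2}$ and
\begin{equation}\label{E}
E(z):=-(1-z^2)G''(z)=\omega^2G(z)-zG'(z)=\omega^2\sn U+\cs U\,\tan(\pi/4-U).
\end{equation}
In case (A), $E>0$ on $(-1,0)$. In case (B), writing $\delta=\arccos z$, we have
$$ E(z)=(\omega\cot\omega\delta-\cot\delta)\sin\omega\delta. $$
The first factor tends to $0$ as $\delta\to0$ and increases on $(0,\pi)$, because $\sin\omega\delta>\omega\sin\delta$. Hence in case (B) we have $E\ge0$ on $(-1,1]$, and $E$ decreases on $[0,1]$.

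For every $C^2$ function $z=z(t)$ with values in the range where $G$ is smooth, (\ref{E}) yields
\begin{equation}\label{chain}
(G\circ z)''+\omega^2G(z)=G'(z)(z''+z)-G''(z)(1-z^2-z'^2).
\end{equation}

For $0\le\vartheta\le r$ put
$$ f(\vartheta)=\frac{r^2+\vartheta^2}{2}\ \ \mbox{in case (A)},\qquad f(\vartheta)=\frac{1-\cs r\cs\vartheta}{\omega^2}\ \ \mbox{in case (B)}. $$
Then $f''+\omega^2f=1$ and $f'(\vartheta)=\cs r\sn\vartheta$, and $k^2/2\le f\le f(r)=k^2$. Define $u=u(\vartheta)\in(0,r]$ by $k\sn u=f(\vartheta)$. The function
$$ f'^2+\omega^2f^2=k^2\big(1-(1-u'^2)\cs^2u\big) $$
has derivative $2f'$ and takes the value $k^2$ at $r$. Therefore $0\le u'\le1$, with $u'(0)=0$, and $u'=1$ only at $\vartheta=r$. Since $u(r)=r$, we obtain a $C^1$ function on $[0,\pi]$ by setting $u(\vartheta)=\vartheta$ for $\vartheta\ge r$. On the closed upper half-plane we define
$$ L(\varrho\cos\vartheta,\varrho\sin\vartheta)=\varrho\,l(\vartheta),\qquad l=\sin(u-\pi/4). $$

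We claim that $L$ is convex. For $\vartheta\ge r$ it is the linear function $(s,t)\mapsto(t-s)/\sqrt2$, so we have to show that $A:=l''+l\ge0$ on $[0,r]$. There $f=kG(l)$, and (\ref{chain}) gives
\begin{equation}\label{axis}
\frac1k=G'(l)A+E(l)\beta,\qquad \beta:=1-\frac{l'^2}{1-l^2}=1-u'^2\in[0,1].
\end{equation}
If $l\ge0$, which happens only in case (B), then $E(l)\le\omega^2\sn u\le\omega\le1/k$, so $A\ge0$.

Let $l<0$, and put $T=\tan(\pi/4-u)\in(0,1)$. Then $|l|G'(l)=T\cs u$. From $f\ge k^2/2$ we get $k\le2\sn u$, hence
$$ \frac1k-\omega^2\sn u\ge\frac{1}{2\sn u}-\omega^2\sn u=\cs u\,\frac{\cs 2u}{\sn 2u}\ge\cs u\,\cot2u=\frac{2T\cs u}{1-T^2}. $$
Together with (\ref{E}) and (\ref{axis}), this shows that
\begin{equation}\label{A}
A\ge|l|\,\frac{1+T^2}{1-T^2}>0 .
\end{equation}
Thus $L$ is convex. It is also nondecreasing in its second argument. For $s>0$ this follows from convexity and $l'(0)=0$, and for $s\le0$ we have $L(s,t)=(t-s)/\sqrt2$. Now $\varphi$ is defined by (\ref{phi}).

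To prove (i), let $x\in B$. Call $w\in W$ {\em active} at $x$ if $\ip{x}{w}=h(x)$, and choose such a vector. Write
$$ (\ip{x}{c},\ip{x}{w})=(\varrho\cos\vartheta,\varrho\sin\vartheta),\qquad 0\le\varrho\le1,\quad 0\le\vartheta\le\pi, $$
with $\vartheta=0$ if $\varrho=0$. Put
$$ v=-c\sin\vartheta+w\cos\vartheta,\qquad q=l(\vartheta)(c\cos\vartheta+w\sin\vartheta)+l'(\vartheta)v,\qquad g(y)=kG(\ip{y}{q}). $$
We have $|q|^2=l^2+l'^2\le1$, with equality if and only if $\vartheta\ge r$; in that case $q=(w-c)/\sqrt2$. The coordinates of $q$ with respect to $c,w$ form the gradient of $L$ on the ray of angle $\vartheta$. Since $L$ is sublinear and nondecreasing in its second argument,
$$ L(\ip{y}{c},h(y))\ge\ip{y}{q}\qquad\mbox{for all } y\in\Sp^n, $$
with equality at $y=x$. Hence $g\le\varphi$ and $g(x)=\varphi(x)$. Note that $\ip{x}{q}=\varrho l>-1/\sqrt2$.

In case (A), every $y\in B$ satisfies $d(y,c)\le2R-r<\pi/4$. Consequently $L(\ip{y}{c},h(y))<0$ and $y\ne(c-w)/\sqrt2$, so that
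\begin{equation}\label{neg}
-1<\ip{y}{q}<0\qquad\mbox{for all } y\in B\quad\mbox{in case (A)}.
\end{equation}
In both cases, therefore, $g$ is smooth near $x$ and $G''(\ip{x}{q})\le0$.

Along a great circle spanning the plane $P$, the function $z=\ip{\cdot}{q}$ satisfies $z''+z=0$ and $z^2+z'^2=|q_P|^2\le1$, where $q_P$ is the orthogonal projection of $q$ to $P$. By (\ref{chain}),
\begin{equation}\label{g}
g''+\omega^2g=-kG''(z)(1-|q_P|^2),
\end{equation}
which is nonnegative at $x$. Further, $z'^2\le1-z^2$ gives $g'^2\le k^2\cs^2U=k^2-\omega^2g^2$. This proves (i).

To prove (ii), let $x\in K$. By (\ref{W}) we have $0\le\vartheta\le r$. The unit vector $v$ is orthogonal to $x$, and we take
$$ \gamma(t)=x\cos t\pm v\sin t, $$
with the plus sign if $\vartheta<r$ and the minus sign if $\vartheta=r$. If $\varrho=0$, then $g$ is constant along $\gamma$, whereas $\varphi(\gamma(t))\ge kG(t/\sqrt2+o(t))$ grows at least linearly. So (ii) holds in this case.

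Let $\varrho>0$. For small $t\ge0$, the point $(\ip{\gamma(t)}{c},\ip{\gamma(t)}{w})$ has polar angle in $[0,r]$. If $z(t)$ is the value of $L$ at this point, then $\varphi(\gamma(t))\ge kG(z(t))$. At $t=0$, with one-sided derivatives,
$$ z=\varrho l,\qquad z'=\pm l',\qquad z''+z=A/\varrho. $$
Thus $kG\circ z$ and $g\circ\gamma$ agree to first order at $0$. It suffices to show that
\begin{equation}\label{key}
\Delta:=k\big((G\circ z)''+\omega^2G(z)\big)\big|_{t=0}\ge1,\qquad\mbox{with $\Delta>1$ if $\varrho<1$ and $l<0$.}
\end{equation}
From now on $z=\varrho l$. By (\ref{chain}), (\ref{axis}), $z^2\le l^2$ and $E(z)\ge0$,
\begin{equation}\label{diff}
\frac{\Delta-1}{k}\ge A\Big(\frac{G'(z)}{\varrho}-G'(l)\Big)+\beta\big(E(z)-E(l)\big).
\end{equation}
The right side vanishes for $\varrho=1$. It is nonnegative if $l\ge0$, since in case (B) both $G'$ and $E$ decrease on $[0,1]$.

Let $l<0$ and $\varrho<1$, and put $N=G'(z)/(\varrho G'(l))$. For $\zeta\in[l,0]$ write $U=\pi/4+\arcsin\zeta$ and $\tau=\tan(\pi/4-U)\in[0,T]$. Then (\ref{E}) and $\tan\omega U\le\omega\tan U$ give
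$$ \frac{\zeta G''(\zeta)}{G'(\zeta)}=\tau(\tau+\omega\tan\omega U)\le\tau^2+\omega^2\tau\,\frac{1-\tau}{1+\tau}\le\tau^2+\frac{\omega^2}{4}(1-\tau^2)\le1-\lambda, $$
where $\lambda=(1-\omega^2/4)(1-T^2)$. Integration with respect to $\log|\zeta|$ yields $N\ge\varrho^{-\lambda}$, hence
\begin{equation}\label{N}
N-1\ge\lambda\log\frac1\varrho\ge2\lambda\,\frac{1-\varrho}{1+\varrho}>0.
\end{equation}
Since $G$ is concave on $[l,0]$, we have $G(z)-G(l)\ge G'(z)|l|(1-\varrho)$. With $E(z)=\omega^2G(z)-zG'(z)$ and $N>1$, this gives
$$ E(z)-E(l)\ge|l|G'(l)\big[\varrho^2(N-1)-(1-\varrho)(1+\varrho-\omega^2\varrho)\big]. $$
The right side of (\ref{diff}) is affine in $\beta$, and it is positive for $\beta=0$ by (\ref{A}) and (\ref{N}). For $\beta=1$ it is at least $|l|G'(l)$ times
$$ \Big(\frac{A}{|l|}+\varrho^2\Big)(N-1)-(1-\varrho)(1+\varrho-\omega^2\varrho). $$
By (\ref{A}) we have $A/|l|+\varrho^2\ge(1+\varrho^2)/(1-T^2)$. So by (\ref{N}) the last expression is at least
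\begin{align*}
&\frac{1-\varrho}{1+\varrho}\Big[2\Big(1-\frac{\omega^2}{4}\Big)(1+\varrho^2)-(1+\varrho)(1+\varrho-\omega^2\varrho)\Big]\\
&\qquad=\frac{1-\varrho}{1+\varrho}\Big[\Big(1-\frac{\omega^2}{2}\Big)(1-\varrho)^2+\omega^2\varrho^2\Big]>0.
\end{align*}
This proves (\ref{key}), and with it Theorem 3.

\vspace{5mm}

{\bf 3. The Equality Case of Theorem 1}

Let a lune have ridge $P^\perp$ with $e\in P$, and let it meet the diameter $P\cap B$ in an arc $I$ of positive length. Its intersection with $B$ contains the ball with diameter $I$ and lies in the lune with ridge $P^\perp$ over $I$. So the inradius of this intersection is half the length of $I$. It follows that the coverings described in Theorem 1 give equality.

Conversely, assume (A) and $\sum r_i=R$. The case $m=1$ is trivial, so let $m\ge2$. We attach the index $i$ to the objects constructed in Section 2 for $K_i$. Put $\psi=\theta^2/2$, and let $M$ be the set of points where $\sum\varphi_i-\psi$ attains its maximum over $B$. Along a great circle we have $\psi''\le1$ in $B$, with equality only if the circle passes through $e$.

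For $0<\kappa<1$, the last step of the argument in Section 1 shows that $\sum\varphi_i-\kappa\psi$ cannot attain its maximum over $B$ at an interior point. Letting $\kappa\to1$, we find a point $x_0\in M\cap\partial B$.

Let $y\in M$, and form the minorants $g_i$ at $y$, with any choice of active vectors. Then $\sum g_i-\psi$ is maximal over $B$ at $y$, and
\begin{equation}\label{grad}
\sum\nabla g_i(y)=\nabla\psi(y).
\end{equation}
This is clear for interior $y$. For $y\in\partial B$ we have $\sum\partial_\nu g_i(y)\ge R=\sum r_i$ and $|\nabla g_i(y)|\le r_i$. Hence $\nabla g_i(y)=r_i\nu$ for all $i$, and (\ref{grad}) holds again.

\vspace{3mm}

\noindent{\bf Lemma.} {\em Let $y\in M\cap K_j$, let $w\in W_j$ be active at $y$, and put $P=\lin\{c_j,w\}$. Let $J$ be the arc from $c_j$ to $c_j\cos r_j+w\sin r_j$. Then $y\in J\subset M$ and $e\in P$. For $i\ne j$, the vector $q_i$ formed at $y$ is a unit vector in $P$.}

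\vspace{3mm}

For the proof, let $\gamma$ be the geodesic used in Section 2 for $K_j$ and $y$. It stays in $B$ for small $t\ge0$. This needs an argument only if $y\in\partial B$. In that case $|\nabla g_j(y)|=r_j$ forces $|q_j|=1$, hence $\vartheta=r_j$ and $\gamma'(0)=-v$. Since $\ip{q_j}{v}=l'(r_j)>0$, we get $r_j\ip{\nu}{v}=\ip{\nabla g_j(y)}{v}>0$, so $\gamma$ points into $B$.

By (\ref{grad}) and maximality, $\Delta+\sum_{i\ne j}g_i''-\psi''\le0$ at $y$ along $\gamma$. As $\Delta\ge1$, $g_i''\ge0$ and $\psi''\le1$, all three are equalities. By (\ref{key}) we have $\varrho=1$, so $y\in J$ and $\gamma$ spans $P$. From $\psi''=1$ we get $e\in P$. From (\ref{neg}) and (\ref{g}) we get the assertion on $q_i$.

On $J$ we have $\varphi_j=(r_j^2+\vartheta^2)/2$, where $\vartheta$ is the distance from $c_j$. By (\ref{neg}) and (\ref{g}), the function $\varphi_j+\sum_{i\ne j}g_i-\psi$ is therefore convex on $J$. Its derivative vanishes at $y$ by (\ref{grad}). It is a minorant of $\sum\varphi_i-\psi$ with equality at $y$, so $J\subset M$. The Lemma is proved.

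Let $D$ be the diameter of $B$ through $x_0$, and let $P_0=\lin D$. Call $K_j$ {\em aligned} if $c_j\in M\cap D$ and $W_j\subset P_0$. Then $W_j$ consists of two opposite vectors. By (\ref{W}), $K_j$ lies in a lune $L_j$ with ridge $P_0^\perp$ and inradius $r_j$, and $I_j:=K_j\cap D=L_j\cap P_0$ is an arc of length $2r_j$. All vectors of $W_j$ are active at $c_j$, so the Lemma gives $I_j\subset M$.

We may assume that $x_0\in K_1$. By the Lemma, $x_0$ lies in the inball of $K_1$, and $c_1\in M$. The inball thus touches $\partial B$ at $x_0$. Hence $c_1\in D$, and $c_1\ne e$ because $r_1<R$. Applying the Lemma at $c_1$ to each $w\in W_1$, we see that $\lin\{c_1,w\}$ contains $e$ and so equals $P_0$. Thus $K_1$ is aligned.

Now let $j\ne1$, and suppose that $K_j$ contains a point $y\in M\cap D$. The plane $P$ of the Lemma contains $y$ and the unit vector $q_1$. Both lie in $P_0$, and they are linearly independent by (\ref{neg}). So $P=P_0$ and $c_j\in M\cap D$. The same argument at the point $c_j$, applied to each $w\in W_j$, shows that $K_j$ is aligned.

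The bodies that contain a given point $y\in M\cap D$ cover a neighborhood of $y$ in $D$, and each of them meets $D$ in a subset of $M$. Hence the nonempty closed set $M\cap D$ is open in $D$, and so it is all of $D$. Therefore $D$ is covered by the arcs $I_j$ of the aligned bodies. Since $D$ has length $2R=\sum_{i=1}^m2r_i$, all the bodies are aligned and their arcs do not overlap. Then the lunes $L_j$ do not overlap either. As the closed sets $K_j\subset L_j$ cover $B$, we conclude that $K_j=L_j\cap B$ for all $j$. This completes the proof of Theorem 1.

\vspace{5mm}

{\bf 4. Proof of the Estimate (\ref{asy})}

Let $\sigma$ be spherical Lebesgue measure. A {\em zone} of half-width $\alpha$ is the set of points within distance $\alpha$ of an $(n-1)$-dimensional great subsphere. We show that a thin convex body either lies in a zone of nearly the same thickness or has very small measure. To exploit this, we need a quantitative form of the result of Jiang and Polyanskii \cite{JP17} quoted in Section 1.

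\vspace{3mm}

\noindent{\bf Proposition.} {\em Let $Z_1,\dots,Z_s$ be zones of half-widths $\alpha_j>0$, where $\alpha:=\sum\alpha_j<R<\pi/2$. Let $B'$ be the ball with center $e$ and radius $R-\alpha$. Then}
$$ \sigma\big(B\setminus(Z_1\cup\dots\cup Z_s)\big)\ge(1-2\alpha/\pi)^n\,\sigma(B'). $$

\vspace{3mm}

The proof uses the fact that a minimizer of a sum of squared distances keeps away from the antipodes of the given points. This phenomenon is known for intrinsic means on the circle \cite{HH15}. The device of varying the center in order to estimate the uncovered volume is used in Euclidean space by Bakaev and Polyanskii \cite{BP26}.

Let $\pm a_j$ be the poles of $Z_j$. Choose any $a_0\in B'$ and put $\alpha_0=\pi/2-\alpha$. For $0\le j\le s$, let $d_j$ denote the distance from the set $\{a_j,-a_j\}$. Let $x$ minimize the even function $H=\sum_{j=0}^s\alpha_jd_j^2$ on $\Sp^n$. Changing the signs of $x$ and of $a_1,\dots,a_s$ if necessary, we can write $a_j=\exp_x\xi_j$ with $|\xi_j|=d_j(x)$ for all $j$. Since $x$ also minimizes $\sum\alpha_jd(\cdot,a_j)^2$, we have
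\begin{equation}\label{bal}
\sum_{j=0}^s\alpha_j\xi_j=0.
\end{equation}

Fix $j$, and write $\xi_j=-bv$ with $b=d_j(x)$ and a unit tangent vector $v$. Then $-a_j=\exp_x((\pi-b)v)$. The map $\exp_x$ does not increase distances, so by (\ref{bal}),
\begin{align*}
H(\exp_x tv)&\le\sum_{i=0}^s\alpha_i|tv-\xi_i|^2+\alpha_j\big[(\pi-b-t)^2-(b+t)^2\big]\\
&=H(x)+\frac{\pi}{2}\,t^2+\pi\alpha_j(\pi-2b-2t).
\end{align*}
Taking $t=2\alpha_j$, we obtain $d_j(x)\le\pi/2-\alpha_j$. For $j=0$ this says that $d(x,a_0)\le\alpha$, whence $x\in B$. Thus $x$ belongs to
$$ X=\{y\in B: d_j(y)\le\pi/2-\alpha_j\mbox{ for } j=1,\dots,s\}, $$
which differs from $B\setminus\bigcup Z_j$ by a null set.

Near $X$, the vector field $V=\alpha_0^{-1}\sum_{j=1}^s\alpha_j\nabla(d_j^2/2)$ is smooth, and it does not depend on $a_0$. By (\ref{bal}) we have $a_0=\exp_xV(x)$. So the image of $X$ under $y\mapsto\exp_yV(y)$ contains $B'$. On $X$, the Hessian of $d_j^2/2$ has the eigenvalues $1$ and $d_j\cot d_j\in(0,1]$, hence $\|\nabla V\|\le\alpha/\alpha_0$. A Jacobi field $Y$ along $t\mapsto\exp_y tV(y)$ on the sphere satisfies $|Y(1)|\le|Y(0)|+|Y'(0)|$. The differential of our map therefore has norm at most $1+\alpha/\alpha_0=(1-2\alpha/\pi)^{-1}$, and the Proposition follows from the area formula.

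To deduce (\ref{asy}), we may assume that $2\varepsilon:=R-\sum r_i>0$. Put $\eta=\varepsilon/R$. Let $K$ be one of the bodies, and let $c$, $r$ and $W=\{w_1,w_2,\dots\}$ be as in (\ref{W}). Choose weights $p_j\ge0$ with $\sum p_j=1$ and $\sum p_jw_j=0$, numbered so that $p_1\ge1/(n+1)$. Let $w_j^\perp$ be the component of $w_j$ orthogonal to $w_1$.

Suppose first that $\sum p_j|w_j^\perp|\le\eta$. Let $p$ and $a$ be the sums of $p_j$ and of $p_jw_j$, respectively, over the indices with $\ip{w_j}{w_1}\ge0$. The remaining vectors $p_jw_j$ have sum $-a$, so
$$ 2|a|\ge2\ip{a}{w_1}=\sum p_j|\ip{w_j}{w_1}|\ge1-\eta. $$
By (\ref{W}), every $x\in K$ satisfies
$$ -(1-p)\ip{x}{c}\tan r\le\ip{x}{a}\le p\ip{x}{c}\tan r. $$
These inequalities define a lune. By the concavity of $\arctan$ on $[0,\infty)$, its angle is
$$ \arctan\frac{p\tan r}{|a|}+\arctan\frac{(1-p)\tan r}{|a|}\le2\arctan\frac{\tan r}{1-\eta}\le\frac{2r}{1-\eta}. $$
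Hence $K$ lies in a zone of half-width $r/(1-\eta)$.

In the opposite case, $p_j|w_j^\perp|>\eta/n$ for some $j\ge2$. For $x\in K$ and every index $i$, it follows from (\ref{W}) and $\sum p_iw_i=0$ that $p_i|\ip{x}{w_i}|\le\tan r$. The set $\{tx:x\in K,\ 0\le t\le1\}$ has volume $\sigma(K)/(n+1)$ and lies in the unit ball of $\R^{n+1}$. Its projection to $\lin\{w_1,w_j\}$ is contained in a parallelogram of area
$$ \frac{4\tan^2r}{p_1p_j|w_j^\perp|}\le\frac{4n(n+1)\tan^2r}{\eta}. $$
Since $r\le R<\pi/2$, we get $\sigma(K)\le C_1r^2/\varepsilon$. Here and below, $C_1,C_2>0$ depend only on $n$ and $R$.

The zones obtained from the bodies of the first kind have total half-width at most $(R-2\varepsilon)/(1-\eta)\le R-\varepsilon$. By the Proposition, they leave uncovered a part of $B$ of measure at least $C_2\varepsilon^n$. This part is covered by the bodies of the second kind. Therefore $C_2\varepsilon^{n+1}\le C_1\sum r_i^2$, which is (\ref{asy}). This completes the proof of Theorem 2.

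\end{document}
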